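\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmmazur}{Theorem~\ref{thm:mazur}}
\newtheorem*{thmfour}{Theorem~\ref{thm:four}}
\newtheorem*{thmgenus}{Theorem~\ref{thm:genus}}
\newtheorem*{corclosed}{Corollary~\ref{cor:closed}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rL}{r\mathcal{L}}

\title[The optimal gap for the relative $\cL$-invariant]{The optimal gap for the relative $\cL$-invariant of a rational homology ball}
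\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro, Islambouli, Miller and Tomova showed that a rational homology $4$-ball $X$ whose relative $\cL$-invariant $\rL(X)$ vanishes is diffeomorphic to $B^4$. In this paper, we reach the same conclusion whenever $\rL(X)\le 3$, and we show that this bound is optimal. If $\rL(X)=4$, then $X$ is homotopy equivalent to $\R P^2$. If $\rL(X)\le 5$, then $X$ is built from one $0$-handle, one $1$-handle and one $2$-handle.

We also find the optimal bound in the closed case: a rational homology $4$-sphere whose Kirby--Thompson invariant is at most $5$ is diffeomorphic to $S^4$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the range in which the relative $\cL$-invariant recognizes the $4$-ball among rational homology balls. The invariant $\rL(X)$ is due to Castro, Islambouli, Miller and Tomova~\cite{CIMT}. It counts the slides of curves and arcs needed to travel once around a relative trisection diagram of $X$. Their main theorem says that a rational homology ball with $\rL(X)=0$ is $B^4$. We prove the following.

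\begin{thmmain}
A rational homology ball $X$ with $\rL(X)\le 3$ is diffeomorphic to $B^4$.
\end{thmmain}

The bound cannot be raised, because the exterior of a conic in $\mathbb{C}P^2$ is a rational homology ball with $\rL=4$ (Example~\ref{ex:conic}). Every other extremal example has the homotopy type of this one.

\begin{thmfour}
A rational homology ball $X$ with $\rL(X)=4$ is homotopy equivalent to $\R P^2$. In particular, an integer homology ball with $\rL(X)\le 4$ is diffeomorphic to $B^4$.
\end{thmfour}

Both results rest on a structure theorem. We say that $X$ is of \emph{Mazur type} if it has a handle decomposition consisting of one $0$-handle, one $1$-handle and one $2$-handle. We do not require $X$ to be contractible.

\begin{thmmazur}
A rational homology ball $X$ with $\rL(X)\le 5$ is of Mazur type. If in addition $\partial X\cong S^3$, then $X\cong B^4$.
\end{thmmazur}

This has a consequence for the invariant $\cL$ of closed $4$-manifolds defined by Kirby and Thompson~\cite{KT}.

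\begin{corclosed}
A rational homology $4$-sphere $W$ with $\cL(W)\le 5$ is diffeomorphic to $S^4$.
\end{corclosed}

The number $5$ is optimal in both statements (Example~\ref{ex:spin}). The conclusion of Corollary~\ref{cor:closed} was known for $\cL\le 1$ by Kirby and Thompson~\cite{KT} and for $\cL\le 2$ by Ogawa~\cite{Ogawa}. The closest earlier work is that of Asano, Naoe and Ogawa~\cite{ANO}. Their theorems show that a rational homology sphere can be built without $1$-handles when $\cL\le 3$ and is simply connected when $\cL\le 5$. Corollary~\ref{cor:closed} rules out exotic spheres in this whole range.

Our method also gives a bound that holds for every value of the invariant.

\begin{thmgenus}
Every rational homology ball $X$ has a relative trisection of genus at most $\rL(X)$.
\end{thmgenus}

We do not classify the rational homology balls with $\rL=4$ up to diffeomorphism, and we do not know whether the bound $4$ for integer homology balls is optimal.

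\subsection*{Organization}
The sections are arranged as follows.
\begin{description}
\item[Section~\ref{sec:prelim}] We fix notation and recall the definition of $\rL$.
\item[Section~\ref{sec:paths}] We extract homological information and destabilizations from a path in the cut complex, and prove Theorem~\ref{thm:genus}.
\item[Section~\ref{sec:small}] We treat each page that can occur when $\rL\le5$, and prove Theorems~\ref{thm:mazur} and~\ref{thm:main} and Corollary~\ref{cor:closed}.
\item[Section~\ref{sec:sharp}] We show that the bounds are sharp and prove Theorem~\ref{thm:four}.
\end{description}

\section{Preliminaries}\label{sec:prelim}

All $4$-manifolds are smooth, compact, connected and orientable.

\subsection{Relative trisections}
We refer to~\cite{GK,CGP,CIMT} for background. Let $\T=(X_1,X_2,X_3)$ be a $(g,k;p,b)$-relative trisection of $X$, with $k=(k_1,k_2,k_3)$. Its central surface $\Sigma$ has genus $g$. The page $P$ of the induced open book on $\partial X$ has genus $p$ and $b$ boundary components. We set
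\[
l=2p+b-1=b_1(P),\qquad n=g-p,\qquad r_i=k_i-l .
\]
Write $C_\alpha,C_\beta,C_\gamma$ for the three compression bodies. We number the sectors so that $C_\alpha\cup C_\beta$, $C_\beta\cup C_\gamma$ and $C_\gamma\cup C_\alpha$ lie in $\partial X_1$, $\partial X_2$ and $\partial X_3$, respectively. The $i$-th union is $(P\times I)\#(\#_{r_i}S^1\times S^2)$, and we call the remaining compression body \emph{opposite} to $X_i$. When $r_i=0$, the sector is $P\times D^2$, and the union is the product of $P$ with an arc of $\partial D^2$.

A \emph{defining system} for a compression body consists of $n$ disjoint curves in $\Sigma$ that bound disks in it and have connected complement. Two systems are in \emph{standard position} if their curves can be paired off so that partners coincide or meet once, and there are no other intersections. Every splitting of $(P\times I)\#(\#_{r}S^1\times S^2)$ into two such compression bodies has defining systems in standard position. This is the relative form of Waldhausen's theorem~\cite{Wal}; see~\cite[Proposition~3.2]{Tan} and also~\cite[Section~3]{Mou}.

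Let $L_\alpha,L_\beta,L_\gamma\subset H_1(\Sigma)$ be spanned by defining systems. Then
\begin{equation}\label{eq:H1}
H_1(X)=H_1(\Sigma)/(L_\alpha+L_\beta+L_\gamma).
\end{equation}
Also $\chi(X)=1+n-l-r_1-r_2-r_3$, so for a rational homology ball
\begin{equation}\label{eq:euler}
n=l+r_1+r_2+r_3 .
\end{equation}

If defining systems $\beta,\gamma$ are in standard position, then $X$ is obtained from $X_1$ by attaching $n-r_2$ two-handles and $r_3$ three-handles~\cite{GK,KM}. The $2$-handles are attached along the curves of $\gamma\setminus\beta$, pushed into $C_\beta$, with the surface framing. The sectors may be permuted in this description. By~\eqref{eq:euler}, a rational homology ball therefore has a handle decomposition with
\begin{equation}\label{eq:handles}
1,\qquad l+r_i,\qquad l+r_i+r_j,\qquad r_j
\end{equation}
handles of index $0,1,2,3$, for any $i\ne j$.

If $p=0$, then capping $\partial\Sigma$ with disks turns a diagram of $\T$ into a diagram of a closed $(g;r_1,r_2,r_3)$-trisection. If $l=0$, the closed manifold is $X\cup B^4$.

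\subsection{The relative \texorpdfstring{$\cL$}{L}-invariant}
A vertex of the cut complex of $\Sigma$ is a system of $n$ closed curves and $l$ arcs, pairwise disjoint, with connected planar complement. An edge replaces one element of the system. It has
\begin{itemize}
\item \emph{type $0$} if a closed curve is replaced by a disjoint one,
\item \emph{type $1$} if a closed curve is replaced by one meeting it once,
\item \emph{type $0^\partial$} if an arc $a$ is replaced by an arc with the same endpoints and disjoint interior, which leaves $a$ on the same side at both ends.
\end{itemize}

\begin{definition}[{\cite[Section~3.1]{CIMT}}]
A path $\delta$ from $v_1$ to $v_7$, passing in order through vertices $v_1,\dots,v_7$, is \emph{valid} for $\T$ if the following hold.
\begin{enumerate}
\item The portions $[v_1,v_2]$, $[v_3,v_4]$, $[v_5,v_6]$ consist of edges of types $0$ and $0^\partial$, and their closed curves define $C_\alpha$, $C_\beta$, $C_\gamma$, respectively. We call them the $\alpha$-, $\beta$- and $\gamma$-\emph{segments}.
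\item For $i=1,2,3$, the portion $[v_{2i},v_{2i+1}]$ consists of $n-r_i$ edges of type $1$. We call it the $i$-th \emph{transition}.
\item The vertices $v_7$ and $v_1$ have the same closed curves.
\end{enumerate}
The invariant $\rL(X)$ is the least total number of edges in the three segments, over all relative trisections of $X$ and all valid paths.
\end{definition}

This number is the normalized length used in~\cite{CIMT}, and $\rL(B^4)=0$. A valid path carries out the monodromy algorithm of~\cite{CGP}. Thus, in the page of $C_\alpha$, the arcs of $v_7$ are the images of those of $v_1$ under the monodromy.

For a closed manifold $W$, the invariant $\cL(W)$ is defined in the same way, without arcs. By~\cite[Section~3.2]{CIMT},
\begin{equation}\label{eq:puncture}
\rL(W\setminus\mathring B^4)\le\cL(W).
\end{equation}
In~\cite{ANO} the two ends of each transition are required to be in standard position. This can only increase $\cL$, and our results hold for either convention.

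\subsection{Property R}
Gabai proved that $0$-surgery on a nontrivial knot in $S^3$ is irreducible~\cite[Corollary~8.3]{Gabai}. Applied to the dual knot of a surgery, this gives the following.

\begin{theorem}[Gabai]\label{thm:gabai}
Let $Y$ be a closed orientable $3$-manifold containing a nonseparating sphere. If integral surgery on a knot $K\subset Y$ yields $S^3$, then $(Y,K)\cong(S^1\times S^2,S^1\times\{\mathrm{pt}\})$. In particular, a manifold of Mazur type with boundary $S^3$ is diffeomorphic to $B^4$.
\end{theorem}

\section{Valid paths for rational homology balls}\label{sec:paths}

From now on $X$ is a rational homology ball, $\T$ is a relative trisection of $X$, and $\delta$ is a valid path that realizes $\rL(X)$. We put the curves of $\delta$ in pairwise minimal position. Let $m_\alpha,m_\beta,m_\gamma$ be the numbers of type $0$ edges in the three segments.

\subsection{Counting edges}

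\begin{lemma}\label{lem:transition}
The ends $v,v'$ of the $i$-th transition share all their arcs and exactly $r_i$ closed curves. The closed curves of $v'$ can be slid over one another, away from the arcs, into standard position with those of $v$. Neither the shared curves nor the curve introduced by the first edge are moved. The same holds for the reversed transition.
\end{lemma}

\begin{proof}
Take $i=2$. The intersection pairing between $L_\beta$ and $L_\gamma$ has rank $n-r_2$, so at least $n-r_2$ curves of $v$ are replaced. Hence each edge replaces a different curve of $v$. Say that the $j$-th edge replaces $\beta_j$ by $\gamma_j$. Then $\gamma_j$ meets $\beta_j$ once and misses $\beta_h$ for $h>j$.

In particular $\gamma_1$ meets only $\beta_1$. Slide the other $\gamma$ curves over $\gamma_1$, along subarcs of $\beta_1$, until they miss $\beta_1$. This creates no intersections with other elements of $v$. Now $\gamma_2$ meets only $\beta_2$, and we continue in the same way.
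\end{proof}

We write $R_i$ for the set of $r_i$ closed curves shared in the $i$-th transition. The next lemma is a homological version of the count in~\cite[Theorem~4.2]{CIMT}.

\begin{lemma}\label{lem:count}
No nonseparating curve bounds disks in all three compression bodies. Each of the $l$ arcs is moved in the $\beta$-segment and again in the $\gamma$-segment. Consequently
\begin{equation}\label{eq:count}
\rL(X)\ge 2l+m_\alpha+m_\beta+m_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Intersection with a nonseparating curve or arc is a surjection $H_1(\Sigma)\to\Z$. Since $H_1(X)$ is finite, \eqref{eq:H1} shows that it cannot vanish on all of $L_\alpha$, $L_\beta$ and $L_\gamma$. This gives the first claim. An arc that is not moved in the $\beta$-segment belongs to $v_2$, $v_3$ and $v_5$, so it misses defining systems for all three compression bodies. This is impossible. The $\gamma$-segment is treated in the same way.
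\end{proof}

\begin{lemma}\label{lem:order}
If the $\beta$-segment or the $\gamma$-segment has exactly $t$ edges, where $t\in\{1,2\}$, then $|H_1(X)|\le t$.
\end{lemma}

\begin{proof}
Reading $[v_2,v_7]$ backwards exchanges the two cases, so consider the $\beta$-segment. The complement of a vertex is planar. Hence the element introduced by an edge of type $0$ or $0^\partial$ is, in $H_1(\Sigma,\partial\Sigma)$, a combination of the elements of the previous vertex with coefficients in $\{0,\pm1\}$. (For closed surfaces this observation is used in~\cite{ANO}.)

Let $T$ be the matrix whose rows express the elements of $v_4$ in terms of those of $v_3$. All but at most $t$ rows are coordinate vectors. If $t=1$, the remaining row $\epsilon$ has entries in $\{0,\pm1\}$. If $t=2$, the remaining rows are among $\epsilon$ and $\epsilon'+\eta\epsilon$, where $\eta$ and the entries of $\epsilon,\epsilon'$ lie in $\{0,\pm1\}$. Up to sign, a minor of $T$ is $0$, $1$, an entry of one of these rows, or a $2\times2$ minor of the pair $\epsilon,\epsilon'$. So every minor has absolute value at most $t$.

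By Lemma~\ref{lem:transition}, intersection numbers with the arcs of $v_4$ and the curves of $R_2$ identify $H_1(\Sigma)/(L_\beta+L_\gamma)$ with $\Z^{l+r_2}$. The same lemma gives a defining system for $C_\alpha$, each curve of which either lies in $R_1$ or meets the union of $v_3$ in a single point. The image of such a curve in $\Z^{l+r_2}$ is zero or, up to sign, the corresponding part of a column of $T$. So a submatrix of $T$ presents the finite group $H_1(X)$, whose order therefore divides a nonzero minor of $T$.
\end{proof}

\subsection{Destabilization}
Suppose that a curve $c$ bounds disks in both compression bodies of $\partial X_i$, that $e$ bounds a disk in the opposite one, and that $|c\cap e|=1$. The boundary of a neighborhood of $c\cup e$ then bounds a disk in each compression body, and this disk cuts off a solid torus. As in~\cite[Section~3]{MSZ}, $\T$ is an interior stabilization of a relative trisection of $X$ with the same page, in which $g$ and $r_i$ are smaller by one. We say that we \emph{destabilize along $c$}.

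Let $d$ be either $c$ or $e$. The new central surface is $\Sigma$ surgered along $d$. The curve $d$ is a meridian or a longitude of each of the three solid tori. So each new compression body is obtained from the old one by cutting along a disk bounded by $d$ or by attaching a $2$-handle along $d$. This proves the following fact.
\begin{itemize}
\item[($*$)] If a curve misses $d$ and bounds a disk in one of the old compression bodies, then it bounds a disk in the corresponding new one.
\end{itemize}

Shared curves that are not moved give cancellations in~\cite{CIMT,ANO}. We need to destabilize along such curves in several sectors at once, while keeping track of the other curves. Call a set $Q$ of disjoint curves \emph{primitive} in a compression body if the latter contains disjoint disks $E_c$, $c\in Q$, such that $\partial E_c\subset\Sigma$ meets $c$ once and misses the rest of $Q$.

\begin{lemma}\label{lem:destab}
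For $i=1,2,3$, let $Q_i$ be a set of curves that bound disks in both compression bodies of $\partial X_i$, and suppose that all these curves are pairwise disjoint. Let $Q_i'\subset Q_i$ be primitive in the compression body opposite to $X_i$. Then we can destabilize along all curves of $Q_1'\cup Q_2'\cup Q_3'$ in succession. Afterwards the curves of $Q_i\setminus Q_i'$ still bound disks in both compression bodies of the $i$-th sector.
\end{lemma}

\begin{proof}
Let $\Delta\subset C_\gamma$ be a union of disjoint disks bounded by $Q_2\cup Q_3$. Choose the disks $E_c$, $c\in Q_1'$, to meet $\Delta$ minimally. There are no circles of intersection, as $C_\gamma$ is irreducible. Suppose there are arcs, and take one that is outermost in $\Delta$. It lies in some $E_c$. Surgering $E_c$ along the outermost subdisk gives two disks disjoint from the other $E_{c'}$. Since $\Delta$ misses $Q_1'$, one of them meets $c$ once and misses the rest of $Q_1'$. This contradicts minimality.

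So each $\partial E_c$ misses $Q_2\cup Q_3$. Argue likewise in $C_\alpha$ and $C_\beta$. Then, for every $c\in Q_1'\cup Q_2'\cup Q_3'$, the curve $\partial E_c$ meets $c$ once and misses the other members of this set. By ($*$) with $d=c$, destabilizing along one member preserves these properties for the others, and preserves the disks bounded by the remaining curves of each $Q_i$.
\end{proof}

\begin{lemma}\label{lem:unmoved}
At least $r_1-m_\beta$ curves of $R_1$ are not moved in the $\beta$-segment, and the set of these is primitive in $C_\gamma$. At least $r_2-m_\beta$ curves of $R_2$ are not moved in the $\beta$-segment, and the set of these is primitive in $C_\alpha$. The analogous statements hold for the other two segments.
\end{lemma}

\begin{proof}
The unmoved curves of $R_1$ belong to $v_4$. They are not in $R_2$, by Lemma~\ref{lem:count}. So Lemma~\ref{lem:transition} supplies the required disks in $C_\gamma$. The other cases are the same. For the $\alpha$-segment we use that $v_7$ and $v_1$ have the same closed curves.
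\end{proof}

\begin{theorem}\label{thm:genus}
Every rational homology ball $X$ has a relative trisection of genus at most $\rL(X)$.
\end{theorem}

\begin{proof}
Let $Q_1,Q_2,Q_3$ consist of the curves of $R_1,R_2,R_3$ that are not moved in the $\beta$-, $\gamma$- and $\alpha$-segment, respectively. Then $Q_1\cup Q_2\subset v_4$, $Q_2\cup Q_3\subset v_6$ and $Q_3\cup Q_1\subset v_2$, so all these curves are disjoint. By Lemmas~\ref{lem:destab} and~\ref{lem:unmoved}, we can destabilize until $r_1\le m_\beta$, $r_2\le m_\gamma$ and $r_3\le m_\alpha$. By~\eqref{eq:euler}, the genus is then at most $p+l+m_\alpha+m_\beta+m_\gamma$. Since $p\le l$, the result follows from~\eqref{eq:count}.
\end{proof}

\section{Rational homology balls with small relative \texorpdfstring{$\cL$}{L}-invariant}\label{sec:small}

If $\rL(X)\le5$, then $l\le2$ by~\eqref{eq:count}. We consider the three values of $l$ in turn.

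\subsection{Disk pages}

\begin{lemma}\label{lem:direct}
In a trisection diagram of a closed $4$-manifold with $b_1=0$, the sum of $L_\alpha\cap L_\beta$, $L_\beta\cap L_\gamma$ and $L_\gamma\cap L_\alpha$ in $H_1(\Sigma;\Q)$ is direct.
\end{lemma}

\begin{proof}
The three Lagrangians span $H_1(\Sigma;\Q)$. Taking orthogonal complements gives $L_\alpha\cap L_\beta\cap L_\gamma=0$. If three elements, one from each of the listed subspaces, have sum zero, then each of them lies in this triple intersection.
\end{proof}

The next proposition is the main step for disk pages. For $g=3$ it follows from work of Aranda and Zupan on weakly reducible trisections~\cite{AZ}. We need it in every genus. The plan is to use the fundamental group to find a fourth handlebody which divides the large sector in two. The result is a multisection in the sense of Islambouli and Naylor~\cite{IN}.

\begin{proposition}\label{prop:weak}
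Let $W_1\cup W_2\cup W_3$ be a $(g;1,1,g-2)$-trisection of a rational homology $4$-sphere $W$, with handlebodies $H_\alpha,H_\beta,H_\gamma$. Suppose that $c_1,c_2$ are disjoint nonseparating curves, that $c_1$ bounds disks in $H_\alpha$ and $H_\beta$, and that $c_2$ bounds disks in $H_\beta$ and $H_\gamma$. Then $W\cong S^4$.
\end{proposition}

\begin{proof}
Put $s=g-2$ and $Y=H_\gamma\cup H_\alpha\cong\#_sS^1\times S^2$. Compress $\Sigma\subset Y$ along $c_1$ into $H_\alpha$ and along $c_2$ into $H_\gamma$. By Lemma~\ref{lem:direct} the two curves are homologically independent, so the result is a connected surface $F$ of genus $s$. It splits $Y$ as $M_\alpha\cup_FM_\gamma$. Here $M_\alpha$ is $H_\alpha$ cut along the disk bounded by $c_1$, with a $2$-handle attached along $c_2$, and $M_\gamma$ is described symmetrically.

\smallskip
\noindent\textbf{Step 1. There is a handlebody $V$ with boundary $F$ such that $M_\alpha\cup V$ and $M_\gamma\cup V$ are both $\#_sS^1\times S^2$.}

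Loops in $\Sigma\setminus(c_1\cup c_2)$ span $\langle c_1,c_2\rangle^\perp\subset H_1(\Sigma;\Q)$. The orthogonal complement of $\langle c_1,c_2\rangle^\perp+L_\gamma+L_\alpha$ is $\langle c_1,c_2\rangle\cap L_\gamma\cap L_\alpha$, which is zero by Lemma~\ref{lem:direct}. So $H_1(F;\Q)\to H_1(Y;\Q)$ is onto. The image $G$ of $\pi_1(F)$ in the free group $\pi_1(Y)$ is therefore free of rank at least $s$.

A free quotient of a genus $s$ surface group has rank at most $s$, and every surjection onto a free group of rank $s$ is induced by a handlebody filling~\cite[Section~2]{LR}. So $G$ has rank $s$, and there is a handlebody $V$ bounded by $F$ such that $\pi_1(F)\to\pi_1(V)$ and $\pi_1(F)\to G$ have the same kernel $N$.

Let $G_\alpha=\pi_1(M_\alpha\cup V)$, which is the quotient of $\pi_1(M_\alpha)$ by the normal closure of the image of $N$. Define $G_\gamma$ likewise. Since $N$ dies in $\pi_1(Y)$, van Kampen's theorem shows that $\pi_1(Y)$ is the pushout of $G_\alpha\leftarrow G\to G_\gamma$. Both maps are injective, because $G\to\pi_1(Y)$ is. So the pushout is an amalgamated free product, and $G_\alpha,G_\gamma$ embed in $\pi_1(Y)$. Hence they are free.

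Both ranks are at least $s$, since both groups span $H_1(Y;\Q)$. The Euler characteristic of the amalgam shows that the ranks sum to $2s$, so both equal $s$. A closed orientable $3$-manifold with free fundamental group of rank $s$ is $\#_sS^1\times S^2$, by Perelman's work~\cite{MT}.

\smallskip
\noindent\textbf{Step 2. We subdivide $W_3$.}

Let $H$ be the handlebody bounded by $\Sigma$ that is obtained by attaching $2$-handles along $c_1,c_2$ and then filling with $V$. In $H_\alpha\cup H$, the two disks bounded by $c_1$ form a nonseparating sphere, and surgery on this sphere gives $M_\alpha\cup V$. So $H_\alpha\cup H\cong\#_{g-1}S^1\times S^2$. The same is true of $H\cup H_\gamma$, using $c_2$. Thus $(H_\alpha,H,H_\gamma)$ is the spine of a $(g;g-1,g-1,g-2)$-trisection. Let $Z$ be the union of its first two sectors, so that $\partial Z=Y$.

Meier, Schirmer and Zupan proved that a genus $g$ trisection with $k_1\ge g-1$ is a connected sum of genus one trisections~\cite[Theorem~1.2]{MSZ}. The vector $(g-k_1,g-k_2,g-k_3)$ is additive under connected sum, and here it is $(1,1,2)$. In genus one it is $(0,0,0)$ for $S^1\times S^3$, a permutation of $(0,1,1)$ for $S^4$, and $(1,1,1)$ for $\pm\mathbb{C}P^2$. So there are $s$ summands $S^1\times S^3$, and two summands $S^4$ whose third sector is a ball. It follows that $Z\cong\natural_sS^1\times B^3$. Every diffeomorphism of the boundary of such a manifold extends over it~\cite{LP}, so $W\cong W_1\cup W_2\cup Z$.

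\smallskip
\noindent\textbf{Step 3. We cancel handles.}

Cut $H_\alpha$ and $H$ along the disks bounded by $c_1$, and apply Waldhausen's theorem to the resulting splitting of $M_\alpha\cup V$. We find that $H_\alpha$ and $H$ have defining systems in standard position with $g-1$ common curves, one of which is $c_1$. So the first sector of $Z$ is $H_\alpha\times I$ with a single $2$-handle $h_1$, attached away from the disk bounded by $c_1$. Likewise the second sector is $H\times I$ with a single $2$-handle $h_2$, attached along a knot $K\subset H$ that misses the disk bounded by $c_2$. Therefore
\[
W\cong W_1\cup h_1\cup h_2\cup W_2,\qquad W_1\cong W_2\cong S^1\times B^3,
\]
and the successive levels are $H_\beta\cup H_\alpha$, $H_\beta\cup H$ and $H_\beta\cup H_\gamma$.

In the middle level, $c_1$ and $c_2$ give disjoint spheres $S_1,S_2$ with connected complement. The sphere $S_1$ misses $h_1$ and is the belt sphere of the $1$-handle of $W_1$. The sphere $S_2$ misses $K$. Let $Y'$ be the middle level surgered along $S_2$. Then $S_1$ is nonseparating in $Y'$. Surgery on $K\subset Y'$ gives $\partial W_2$ surgered along $S_2$, which is $S^3$. By Theorem~\ref{thm:gabai}, $(Y',K)\cong(S^1\times S^2,S^1\times\{\mathrm{pt}\})$.

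Nonseparating spheres in $S^1\times S^2$ are unique up to isotopy, so $K$ can be isotoped in $Y'$ to meet $S_1$ once. The isotopy can avoid the two balls that replaced $S_2$, so it takes place in the middle level. After pushing $K$ off $h_1$, we see that $h_2$ cancels the $1$-handle. Thus $W$ has one handle of each index $0,2,3,4$. Turning this decomposition upside down shows that $W\setminus\mathring B^4$ is of Mazur type. By Theorem~\ref{thm:gabai}, $W\cong S^4$.
\end{proof}

\begin{proposition}\label{prop:disk}
If $l=0$ and $\min\{m_\alpha,m_\beta,m_\gamma\}\le1$, then $X\cong B^4$.
\end{proposition}

\begin{proof}
There are no arcs, so $\delta$ is a loop and we may assume $m_\beta\le1$. Then the curves of $v_3$ and $v_4$ are pairwise disjoint or equal. In particular the curves of $R_1\cup R_2$ are pairwise disjoint. By Lemma~\ref{lem:direct}, applied to $W=X\cup B^4$, their union does not separate $\Sigma$.

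By Lemmas~\ref{lem:destab} and~\ref{lem:unmoved}, we can destabilize until $r_1,r_2\le1$. If $r_1+r_2\le1$, then~\eqref{eq:handles} shows that $X$ is $B^4$ or is of Mazur type, and Theorem~\ref{thm:gabai} applies. Otherwise $r_1=r_2=1$, and $r_3=g-2$ by~\eqref{eq:euler}. The two remaining curves satisfy the hypotheses of Proposition~\ref{prop:weak}. So $W\cong S^4$, and hence $X\cong B^4$.
\end{proof}

\subsection{Annular pages}
We use the following theorem of Gordon~\cite[Theorem~1]{Gordon}. Let $\mathcal C$ be a set of disjoint curves on the boundary of a handlebody, such that attaching $2$-handles along any subset of $\mathcal C$ gives a handlebody. Then each curve of $\mathcal C$ is met exactly once by a disk that misses the other curves.

\begin{proposition}\label{prop:annulus}
If $l=1$ and $m_\alpha+m_\beta+m_\gamma\le3$, then $X$ is of Mazur type.
\end{proposition}

\begin{proof}
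By~\eqref{eq:handles}, it suffices to destabilize until two of the $r_i$ vanish. If some segment has no type $0$ edge, Lemmas~\ref{lem:destab} and~\ref{lem:unmoved} do this for the two adjacent transitions.

Otherwise $m_\alpha=m_\beta=m_\gamma=1$. Then all curves of $R_1\cup R_2\cup R_3$ are pairwise disjoint. By Lemma~\ref{lem:direct}, applied to the capped diagram, their union is nonseparating. Destabilize until every $r_i\le1$, and let $c_i$ be the remaining curve of $R_i$. If $r_i=0$, omit $c_i$ in what follows.

By~\eqref{eq:euler}, surgery on $\Sigma$ along the $c_i$ gives a torus $F$ with two holes. Let $J_\alpha$ be the handlebody obtained by cutting $C_\alpha$ along the disks bounded by $c_1$ and $c_3$. Let $M_\alpha$ be $J_\alpha$ with a $2$-handle attached along $c_2$. Let $z$ be the core of the annulus $\partial C_\alpha\setminus\Sigma$, and let $\widehat M_\alpha$ be $M_\alpha$ with a $2$-handle attached along $z$. Make the same definitions for $\beta$ and $\gamma$.

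The union $M_\alpha\cup_FM_\beta$ is $C_\alpha\cup C_\beta$ surgered along the sphere given by $c_1$. So it is the solid torus $P\times I$, and $\partial F$ consists of two longitudes. In the same way $\widehat M_\alpha\cup\widehat M_\beta=S^3$. The corresponding statements hold for the other two pairs.

\smallskip
\noindent\textbf{Step 1. The manifolds $\widehat M_\alpha,\widehat M_\beta,\widehat M_\gamma$ are solid tori.}

A torus in $S^3$ bounds a solid torus, so at least two of the three are solid tori. Their union is $S^3$, so their meridians have different slopes. The third manifold therefore has two different Dehn fillings equal to $S^3$. By Gordon and Luecke~\cite{GL}, it is a solid torus too.

\smallskip
\noindent\textbf{Step 2. At least two of $M_\alpha,M_\beta,M_\gamma$ are handlebodies.}

It suffices to show that one member of each pair is. Since $\pi_1(F)$ is not abelian, $F$ compresses in the solid torus $M_\alpha\cup M_\beta$, say along a disk $D\subset M_\alpha$. A longitude is not null-homologous, so both circles of $\partial F$ lie in the same component of the compressed surface. This component is an annulus, and it cuts $P\times I$ into two solid tori.

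If $\partial D$ does not separate $F$, then $M_\alpha$ is a solid torus with a $1$-handle attached. If it does, then $M_\alpha$ is the boundary sum of a solid torus with longitude $z$ and a manifold $E$ bounded by a torus. In that case $E\cong\widehat M_\alpha$ is a solid torus by Step~1. In both cases $M_\alpha$ is a handlebody.

\smallskip
Say that $M_\alpha$ and $M_\beta$ are handlebodies. Attaching a $2$-handle to $J_\alpha$ along $z$ alone gives a handlebody, because $J_\alpha$ is $P\times I$ with $1$-handles attached. So Gordon's theorem applies to $\{z,c_2\}\subset\partial J_\alpha$, and gives a disk that meets $c_2$ once and misses $z$. We can isotope its boundary into $\Sigma$, so $c_2$ is primitive in $C_\alpha$. Likewise $c_3$ is primitive in $C_\beta$. By Lemma~\ref{lem:destab}, we can destabilize until $r_2=r_3=0$.
\end{proof}

\subsection{Pages with first Betti number two}
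Call a vertex \emph{$\alpha$-standard} if $C_\alpha$ has a defining system that misses the arcs of the vertex and is in standard position with its closed curves. Carrying part of a path through a destabilization, as we do next, is an idea from the proof of~\cite[Theorem~4.5]{CIMT}.

\begin{lemma}\label{lem:reduce}
Suppose that $l=2$ and $\rL(X)\le5$. Then $X$ has a relative trisection with page $P$, $n=2$ and $r_1=r_2=r_3=0$, whose cut complex contains a path
\[
(\beta_1,\beta_2;A^0)\Rightarrow(\beta_1,\beta_2;A^1)\to(\gamma_1,\beta_2;A^1)\to(\gamma_1,\gamma_2;A^1).
\]
Here the $\beta_i$ define $C_\beta$, the $\gamma_i$ define $C_\gamma$, the $A^j$ are pairs of arcs, and the first vertex is $\alpha$-standard. A single arrow is a type $1$ edge. The double arrow stands for two type $0^\partial$ edges, one for each arc. If $\rL(X)=4$, the path continues by a double arrow to an $\alpha$-standard vertex $(\gamma_1,\gamma_2;A^2)$.
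\end{lemma}

\begin{proof}
Lemma~\ref{lem:count} accounts for four edges in the segments, so there is at most one more. Hence the $\beta$- or the $\gamma$-segment is a double arrow, and one of the other two segments has no type $0$ edge. Let $\delta_0$ consist of the double arrow and the transition that leads from it towards that other segment. After relabeling, and reversing direction if necessary, we may write $\delta_0=[v_3,v_5]$ with $m_\beta=m_\gamma=0$. If $\rL(X)=4$, no relabeling is needed, and we take $\delta_0=[v_3,v_6]$ instead.

By Lemma~\ref{lem:transition}, the first vertex of $\delta_0$ is $\alpha$-standard, and so is the last one if $\rL(X)=4$. Let $\beta$ and $\gamma$ be the systems of closed curves at the two ends of $\delta_0$. Then $R_1\subset\beta$, $R_2=\beta\cap\gamma$ and $R_3\subset\gamma$.

Take any $c\in R_1\cup R_2\cup R_3$. It does not bound disks in all three compression bodies. So if $c\in R_2$, its partner $e$ in the $\alpha$-system of the first vertex meets it once. If $c\in R_1\cup R_3$, then $c\notin R_2$, so some type $1$ edge of $\delta_0$ exchanges $c$ with a curve $e$. In either case we destabilize using $c$ and $e$.

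Every vertex of $\delta_0$ contains exactly one curve $d\in\{c,e\}$. Delete it, and view the other elements of the vertex in $\Sigma$ surgered along $d$. If an edge exchanges $c$ and $e$, its two ends become equal, because their other elements miss $c\cup e$. The other edges keep their types.

By ($*$), the remaining curves of $\beta$ and $\gamma$ define the new $C_\beta$ and $C_\gamma$, and the remaining curves of $R_1\cup R_3$ bound disks in the new $C_\alpha$. Also by ($*$), an $\alpha$-standard vertex stays $\alpha$-standard: delete the partner of $d$ from its $\alpha$-system. So we can repeat the process until all $r_i$ vanish. Then $n=2$ by~\eqref{eq:euler}.
\end{proof}

In the situation of Lemma~\ref{lem:reduce}, write $A^0=\{a_1,a_2\}$ and $A^1=\{a_1',a_2'\}$, where $a_1$ is moved first. The closed cycles $a_j'-a_j$ satisfy
\[
[a_j'-a_j]=B_{j1}[\beta_1]+B_{j2}[\beta_2],\qquad B_{ji}\in\{0,\pm1\}.
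\]
Let $K\subset C_\alpha\cup C_\beta\cong P\times I$ be the curve $\gamma_1$ pushed into $C_\beta$.

\begin{lemma}\label{lem:knot}
The knot $K$ can be isotoped to meet one of the disks $a_j\times I$ exactly once. If $B_{11}$ or $B_{21}$ vanishes, then $K$ is isotopic to a nonseparating simple closed curve in $P\times\{1/2\}$.
\end{lemma}

\begin{proof}
Identify $P$ with $\Sigma$ surgered along $\beta_1$ and $\beta_2$, and mark the two points $q_\pm$ left by the surgery on $\beta_1$. Each of the systems $\{a_1,a_2\}$, $\{a_1',a_2\}$, $\{a_1',a_2'\}$ cuts $P$ into a disk. Let $\sigma_0,\sigma_1,\sigma_2$ be arcs joining $q_+$ to $q_-$ in these three disks. Each is unique up to isotopy rel endpoints.

The $\alpha$ curve dual to $\beta_1$ misses $\beta_2$ and $A^0$, so it gives $\sigma_0$. The curve $\gamma_1$ misses $\beta_2$ and $A^1$, so it gives $\sigma_2$. Cancelling the $\alpha$ disks against the $\beta$ disks identifies $C_\alpha\cup C_\beta$ with $P\times I$. It carries $K$ to the union of $\sigma_0$, pushed down, and $\sigma_2$, pushed up.

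The arcs $a_j$ and $a_j'$ cobound a disk in $P$, and $B_{j1}\ne0$ exactly when this disk contains just one of $q_\pm$. If $B_{j1}=0$, we may take $\sigma_j=\sigma_{j-1}$. Otherwise we may take $\sigma_{j-1}\cup\sigma_j$ to be a simple closed curve that crosses $a_j$ once.

If both coefficients vanished, then $K$ would be null-homotopic, and $H_1(X)=H_1(P)/\langle\gamma_1,\gamma_2\rangle$ would be infinite. If exactly one vanishes, then $K$ is isotopic to a simple closed curve that crosses some $a_j$ once. If neither vanishes, then $\sigma_2$ crosses $a_2$ once while $\sigma_0$ misses it.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm:mazur}
A rational homology ball $X$ with $\rL(X)\le 5$ is of Mazur type. If in addition $\partial X\cong S^3$, then $X\cong B^4$.
\end{theorem}

\begin{proof}
By~\eqref{eq:count}, we have $m_\alpha+m_\beta+m_\gamma\le5-2l$. If $l=0$, Proposition~\ref{prop:disk} gives $X\cong B^4$, which is of Mazur type. If $l=1$, Proposition~\ref{prop:annulus} applies.

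If $l=2$, use the trisection of Lemma~\ref{lem:reduce}. It presents $X$ as $P\times D^2$ with two $2$-handles attached. By Lemma~\ref{lem:transition}, one of them may be taken to be attached along $K$. The belt spheres of the two $1$-handles of $P\times D^2$ are the spheres $\partial(a_j\times D^2)$, which meet $C_\alpha\cup C_\beta$ in the disks $a_j\times I$. So Lemma~\ref{lem:knot} lets us cancel a $1$-handle against a $2$-handle.

The last claim follows from Theorem~\ref{thm:gabai}.
\end{proof}

\begin{theorem}\label{thm:main}
A rational homology ball $X$ with $\rL(X)\le 3$ is diffeomorphic to $B^4$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:mazur}, it suffices to show that $\partial X\cong S^3$. By~\eqref{eq:count} we have $l\le1$, and the case $l=0$ is clear. If $l=1$, then the $\beta$- or the $\gamma$-segment has exactly one edge, so $H_1(X)=0$ by Lemma~\ref{lem:order}. Being of Mazur type, $X$ is then contractible, and $\partial X$ is an integer homology sphere. It has an open book with annular pages, so its Heegaard genus is at most one. Hence $\partial X\cong S^3$.
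\end{proof}

\begin{corollary}\label{cor:closed}
A rational homology $4$-sphere $W$ with $\cL(W)\le 5$ is diffeomorphic to $S^4$.
\end{corollary}

\begin{proof}
By~\eqref{eq:puncture} and Theorem~\ref{thm:mazur}, $W\setminus\mathring B^4\cong B^4$.
\end{proof}

\section{Sharpness and the extremal case}\label{sec:sharp}

\begin{example}\label{ex:conic}
Consider the torus
\[
\{x\in\R^3: x_1+x_2+x_3=\tfrac12\}\,/\,\{\nu\in\Z^3:\nu_1+\nu_2+\nu_3=0\}.
\]
Let $\alpha,\beta,\gamma$ be the curves $\{x_1\in\Z\}$, $\{x_2\in\Z\}$, $\{x_3\in\Z\}$. Any two of them meet once. Put $y=(\frac16,\frac16,\frac16)$. The points $\nu-y$, for $\nu\in\Z^3$ with $\nu_1+\nu_2+\nu_3=1$, all have the same image $y'$ in the torus. Let $\Sigma$ be the complement of small disks around $y$ and $y'$.

The straight segment from $y$ to $\nu-y$ projects to a path $a(\nu)$. It crosses the $i$-th curve $|\nu_i-1|$ times, always in the same direction. The lifts of $y$ and $y'$ are the vertices of a tiling of the plane by regular hexagons. The paths $a(0,1,0)$ and $a(0,0,1)$ are sides of hexagons, while $a(1,1,-1)$, $a(-1,1,1)$ and $a(1,-1,1)$ are long diagonals. In the torus all five are embedded, and a side and a diagonal have disjoint interiors.

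Each pair of curves misses one of the diagonals. So $(\Sigma;\alpha,\beta,\gamma)$ is a $(1,1;0,2)$-relative trisection diagram of a manifold $X$ of Mazur type. The arc $a(1,1,-1)$ misses $\alpha\cup\beta$ and has intersection number $\pm2$ with $\gamma$. Hence $H_1(X)=\Z/2$, and $X$ is a rational homology ball other than $B^4$. It is the exterior of the conic in $\mathbb{C}P^2$, whose doubly pointed diagram appears in work of Gay and Meier~\cite{GM}; we do not need this identification.

Now consider the sequence
\begin{align*}
(\alpha;a(1,1,-1))&\to(\beta;a(1,1,-1))\to(\beta;a(0,1,0))\to(\beta;a(-1,1,1))\\
&\to(\gamma;a(-1,1,1))\to(\gamma;a(0,0,1))\to(\gamma;a(1,-1,1))\\
&\to(\alpha;a(1,-1,1)).
\end{align*}
Three steps are type $1$ edges. In each of the other four, the old and new arcs form a simple closed curve in the torus, parallel to the current closed curve. Drag the ends of the new arc along $\partial\Sigma$ to the ends of the old arc, staying on one side of this simple closed curve, and apply the same isotopy to all later arcs. The step then becomes a type $0^\partial$ edge. We obtain a valid path, so $\rL(X)\le4$. By Theorem~\ref{thm:main}, $\rL(X)=4$.
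\end{example}

\begin{example}\label{ex:spin}
The spin $W$ of $\R P^3$ is a rational homology sphere with fundamental group $\Z/2$. Asano, Naoe and Ogawa showed that $\cL(W)=6$~\cite{ANO}. The rational homology ball $W\setminus\mathring B^4$ is not of Mazur type, by Theorem~\ref{thm:gabai}. By~\eqref{eq:puncture} and Theorem~\ref{thm:mazur}, it has $\rL=6$. So the number $5$ cannot be increased in either part of Theorem~\ref{thm:mazur} or in Corollary~\ref{cor:closed}.
\end{example}

For the extremal case we use three more results.
\begin{enumerate}
\item[(A)] For $N\ge2$, the Brieskorn sphere $\Sigma(N,2N-1,2N+1)$ bounds no integer homology ball. Indeed, the identity
\[
-2+\frac1N+\frac{2N-2}{2N-1}+\frac{2N}{2N+1}=-\frac1{N(4N^2-1)}
\]
shows that its negative definite plumbing has central weight $-2$. Central weight $-e$ gives Fintushel--Stern invariant $2e-3$~\cite{NZ}, and a Seifert homology sphere whose invariant is positive bounds no homology ball~\cite{FS}.
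\item[(B)] (Ni~\cite[Theorem~1.1]{Ni}.) Suppose that a nontrivial surgery on a knot in $P\times I$ gives back the pair $(P\times I,\partial P\times I)$. Then the knot can be isotoped so that its projection to $P$ has at most one crossing.
\item[(C)] (Hass--Scott~\cite[Theorem~2.7]{HS}.) A generic loop in an orientable surface that is homotopic to a simple loop, but is not simple, has an embedded monogon or bigon.
\end{enumerate}

\begin{theorem}\label{thm:four}
A rational homology ball $X$ with $\rL(X)=4$ is homotopy equivalent to $\R P^2$. In particular, an integer homology ball with $\rL(X)\le 4$ is diffeomorphic to $B^4$.
\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem~\ref{thm:main}. So let $\rL(X)=4$. Then $X\not\cong B^4$. By Theorem~\ref{thm:mazur}, $X$ is of Mazur type and $\partial X\not\cong S^3$. In particular $l\ge1$. The $\beta$- or the $\gamma$-segment has at most two edges, so $|H_1(X)|\le2$ by Lemma~\ref{lem:order}. If $H_1(X)=\Z/2$, then $X\simeq\R P^2$.

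Suppose instead that $H_1(X)=0$, so that $X$ is contractible. We show that $\partial X\cong S^3$, which is a contradiction. For $l=1$ this was done in the proof of Theorem~\ref{thm:main}. So let $l=2$, and take the trisection and the extended path of Lemma~\ref{lem:reduce}.

The arcs $a_1,a_2$ form a basis of $\Lambda=H_1(P,\partial P)$. For $x\in\Lambda$, let $x^0,x^1,x^2$ be the corresponding combinations of the arcs of $A^0,A^1,A^2$. Define
\[
f_\beta(x)=[x^1-x^0]\in L_\beta,\qquad f_\gamma(x)=[x^2-x^1]\in L_\gamma .
\]
The group $H_1(X)=0$ is presented by the matrix with entries $a_j\cdot\gamma_i=-f_\beta(a_j)\cdot\gamma_i$. So $f_\beta\colon\Lambda\to L_\beta$ is an isomorphism. By symmetry, so is $f_\gamma$. Both are given by $2\times2$ matrices with entries in $\{0,\pm1\}$, and hence so are their inverses. Thus there are
\[
u,w\in\pm\{a_1,\ a_2,\ a_1-a_2,\ a_1+a_2\}\quad\text{with}\quad f_\beta(u)=\beta_2,\quad f_\gamma(w)=\gamma_1 .
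\]

The monodromy $\phi$ takes $A^0$ to $A^2$, up to slides over $\alpha$ curves. Such slides do not affect intersection numbers with $A^0$. Since $A^0$ misses the $\beta_i$ and $A^1$ misses the $\gamma_i$, the closed cycle $\phi(w)-w$ satisfies
\begin{equation}\label{eq:orth}
\begin{aligned}
(\phi(w)-w)\cdot u&=(f_\beta(w)+f_\gamma(w))\cdot u^0\\
&=\gamma_1\cdot(u^1-f_\beta(u))=-\gamma_1\cdot\beta_2=0 .
\end{aligned}
\end{equation}

\smallskip
\noindent\textbf{Case 1. $P$ is a pair of pants.}

Then $\phi$ is a product of twists about the three boundary curves $\partial_i$, with exponents $t_1,t_2,t_3$. Since $\partial X$ is a homology sphere,
\begin{equation}\label{eq:det}
t_1t_2+t_2t_3+t_3t_1=\pm1 .
\end{equation}
If some $|t_i|\le1$, then $\partial X$ is a lens space or a sum of two lens spaces, so it is $S^3$. Otherwise the $|t_i|\ge2$ are pairwise coprime, and $\partial X=\pm\Sigma(|t_1|,|t_2|,|t_3|)$. We rule this out.

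Equation~\eqref{eq:orth} reads $\sum_it_i(u\cdot\partial_i)(w\cdot\partial_i)=0$. Since $a_1\cup a_2$ does not separate $P$, we may assume that $a_j$ runs from $\partial_3$ to $\partial_j$. Up to sign, the vectors $(u\cdot\partial_i)_i$ and $(w\cdot\partial_i)_i$ are then among
\[
(1,0,-1),\qquad(0,1,-1),\qquad(1,-1,0),\qquad(1,1,-2).
\]
So one of the following vanishes:
\[
t_i,\quad t_i+t_j\ (i\neq j),\quad t_1-t_2,\quad t_1+2t_3,\quad t_2+2t_3,\quad t_1+t_2+4t_3 .
\]
All but the last would make one exponent divide another. Hence $t_1+t_2=-4t_3$, and~\eqref{eq:det} gives $(t_1-t_2)^2=4$. So $\partial X=\pm\Sigma(N,2N-1,2N+1)$ with $N=|t_3|$, contradicting (A).

\smallskip
\noindent\textbf{Case 2. $P$ is a torus with one hole.}

Now $\Lambda=H_1(P)$ and $\det(\phi_*-1)=\pm1$. If $u\equiv w\pmod 2$, then~\eqref{eq:orth} shows that $\phi_*$ fixes the nonzero class of $w$ modulo $2$, which is impossible. So $u\not\equiv w\pmod2$. From the list of possibilities, $u$ and $w$ form a basis of $\Lambda$, and one of them is $\pm a_1$ or $\pm a_2$. Reversing the path exchanges their roles, so we may assume that $u=\pm a_j$. Then $B_{j1}=0$. By Lemma~\ref{lem:knot}, $K$ is a nonseparating simple closed curve in a level of $C_\alpha\cup C_\beta\cong P\times I$.

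Let $C'$ be the compression body defined by $(\gamma_1,\beta_2)$, and let $M'=C_\alpha\cup C'$. Then $M'$ is obtained from $C_\alpha\cup C_\beta$ by integral surgery on $K$. If the framing differs from the page framing by $\kappa$, then $H_1(M',P\times\{0\})\cong\Z/\kappa$. This group is also presented by the intersection matrix of $(\gamma_1,\beta_2)$ with a basis of $L_\alpha$.

The class $f_\beta(w)+f_\gamma(w)=[w^2-w^0]$ pairs trivially with $L_\alpha$, because both ends of the path are $\alpha$-standard. So the pair $(\gamma_1,\beta_2)$ has the same intersection matrix as $(-f_\beta(w),f_\beta(u))$. The latter is a basis of $L_\beta$, so the matrix is unimodular and $\kappa=\pm1$. Thus $M'$ is again a product, and the surgery changes the identification of its two ends by one Dehn twist.

The manifold $M'$ is also obtained from $C_\gamma\cup C_\alpha\cong P\times I$ by integral surgery on the knot $K^*$ given by pushing $\beta_2$ into $C_\gamma$. By (B), $K^*$ has a projection with at most one crossing. By Lemma~\ref{lem:knot}, applied to the reversed path, $K^*$ represents a member of a free basis of $\pi_1(P)$. On a one-holed torus, such a class is represented by a nonseparating simple closed curve. So by (C), a crossing would belong to a monogon, and can be removed. Hence $K^*$ is a nonseparating simple closed curve in a level. Since $M'$ is a product, its framing also differs from the page framing by $\pm1$.

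The monodromy compares the product structures of $C_\alpha\cup C_\beta$ and $C_\gamma\cup C_\alpha$. It is therefore a product of two Dehn twists, of either sign, about nonseparating curves $c$ and $c'$. Now $(c\cdot c')^2=|\det(\phi_*-1)|=1$, so $c$ and $c'$ can be isotoped to meet once. The open book is a plumbing of two Hopf bands, and $\partial X\cong S^3$.
\end{proof}

The manifold of Example~\ref{ex:conic} is a disk bundle over $\R P^2$. We end with the two problems that Theorem~\ref{thm:four} leaves open.

\begin{question}
Is every rational homology ball with $\rL=4$ a disk bundle over $\R P^2$? What is the least value of $\rL$ on integer homology balls other than $B^4$?
\end{question}

\end{document}
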